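\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\JA}{{\cal JA}}
\newcommand{\R}{{\cal R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eop}{\hfill$\square$\medskip}
\title{A short proof of the multiplicative basis theorem for finitely spaced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Bautista, Gabriel, Roiter and Salmer\'on [1] showed that representation-finite algebras have multiplicative bases. Gabriel and Roiter conjectured the counterpart for finitely spaced modules in [2] (Sections 4.10--4.12), and Roiter and Sergeichuk proved it in [3]. We give a shorter, self-contained proof of their theorem. The ground field $k$ is algebraically closed and of any characteristic.

We use the language of [2] and [3].

An {\it aggregate} $\A$ is a $k$-linear category with finite-dimensional morphism spaces, finite direct sums and split idempotents. Let $\JA$ be a set of representatives of the isoclasses of its indecomposables; as in [3], this set is assumed finite. For $a,b\in\JA$, the noninvertible morphisms $a\to b$ form a space $\R(a,b)$. It equals $\A(a,b)$ if $a\ne b$, while $\A(a,a)=k1_a\oplus\R(a,a)$ with $\R(a,a)$ nilpotent.

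A {\it module} is a $k$-linear functor $M$ from $\A$ to finite-dimensional vector spaces. If $M$ is faithful, we identify $f$ with $M(f)$. A {\it space on $M$} consists of an object $X\in\A$ and a linear map $h:V\to M(X)$ with $\dim V<\infty$. A morphism from it to $h':V'\to M(X')$ consists of a linear map $\varphi:V\to V'$ and a morphism $\xi\in\A(X,X')$ with $h'\varphi=M(\xi)h$. The module is {\it finitely spaced} if there are only finitely many isoclasses of indecomposable spaces on it.

A {\it basis} of $(M,\A)$ is a choice of bases in all $M(a)$ and all $\R(a,b)$, where $a,b\in\JA$. Its {\it rank} is the largest rank of a basis morphism. It is {\it multiplicative} if every basis morphism $f\in\R(a,b)$ has the following properties:

a) $f$ is {\it thin}, that is, not a sum of two morphisms of smaller rank;\footnote{In the arXiv text of [3], the two inequalities defining thinness are joined by ``and''. The decomposition $f=f+0$ shows that ``or'' is meant.}

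b) $f$ sends each basis vector of $M(a)$ to a basis vector or to $0$;

c) $f$ does not send two basis vectors to the same basis vector.

\medskip
{\bf Theorem} (Roiter and Sergeichuk). {\it For every faithful finitely spaced module $M$ over an aggregate $\A$, there is a multiplicative basis of $(M,\A)$ of rank at most $2$.}
\medskip

The plan comes from [2] and [3]: span the morphism spaces by prime and double morphisms, discard the redundant ones, and rescale. The poset $P$ and the statements of Lemmas 2 and 3a)--c) go back to [2] (Sections 4.7--4.9 and 4.12, as cited in [3]). Lemmas 3--6 and Proposition 1 are versions of Lemmas 3--10 and 12 of [3], whose terminology we adapt. All of them are proved here.

There are two main simplifications. First, the explicit families of spaces constructed in [3], with their isomorphism computations, are replaced by one inequality (Lemma 1). It is a variant of Tits's dimension count for quivers (see [4]). Second, we prescribe which morphism is to be discarded. The parameters of the double morphisms can then be normalized one at a time, each by rescaling a lower set of $P$ (Lemma 7). From the proof of Lemma 13 in [3] we keep the idea of examining the arrows that pass over an element of a triple. Its weight functions, elementary paths and infinite descent are not needed, nor is the five-case analysis that precedes it.

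We use two standard facts on algebraic group actions: orbits are locally closed, and the map from the group onto an orbit is open ([5], 2.3.3 and 5.3.2). From now on, $M$ is faithful and finitely spaced.

\bigskip
{\bf 1. Construction of a basis of prime and double morphisms.}

Given bases $P_a$ of the spaces $M(a)$, $a\in\JA$, let $P$ be their disjoint union. For $x\in P_a$ and $y\in P_b$, let $e_{yx}:M(a)\to M(b)$ send $x$ to $y$ and the other basis vectors to $0$. We write a linear map $M(a)\to M(b)$ as $f=\sum f_{yx}e_{yx}$ with $f_{yx}\in k$.

Suppose that $P$ is partially ordered and that each $P_a$ is a chain. Let $J(a,b)$ be the span of the $e_{yx}$ with $x\in P_a$, $y\in P_b$ and $x<y$. Such an $(x,y)$ is a {\it step} from $a$ to $b$ if no other $(x',y')\in P_a\times P_b$ satisfies $x\le x'<y'\le y$. Any two distinct steps from $a$ to $b$ can thus be written as $(x,y)$, $(x',y')$ with $x<x'$ and $y<y'$.

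\medskip
{\bf Proposition 1.} {\it There are bases $P_a=\{a_1,\dots,a_{d(a)}\}$, $d(a)\le3$, and a partial order on $P$ with $a_1<\dots<a_{d(a)}$, such that each $\R(a,b)$ is either $J(a,b)$ or a hyperplane in $J(a,b)$ given by an equation
\begin{equation}\label{hyp}
\sum c_{yx}f_{yx}=0,
\end{equation}
where the sum runs over two or three steps and all $c_{yx}$ are nonzero.}
\medskip

The hypothesis that $M$ is finitely spaced enters only through the next lemma.

\medskip
{\bf Lemma 1.} {\it Let $X\in\A$ and let $M(X)=E_0\oplus E_1\oplus\dots\oplus E_r$ as a vector space, with $E_0\ne M(X)$. For $f\in\A(X,X)$, let $f_i:E_i\to E_i$ be its diagonal blocks, and let $D$ be the vector space of all the tuples $(f_1,\dots,f_r)$ so obtained. Then}
\begin{equation}\label{count}
\dim D>\sum_{i=1}^r\left\lfloor(\dim E_i)^2/4\right\rfloor .
\end{equation}

{\bf Proof.} Let $Y$ be the variety of subspaces $V=V_1\oplus\dots\oplus V_r$ with $V_i\subset E_i$ and $\dim V_i=\lfloor\frac12\dim E_i\rfloor$. It is a product of Grassmannians, so it is irreducible and its dimension is the right side of (\ref{count}).

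Two subspaces of $M(X)$ are isomorphic as spaces on $M$ exactly when they lie in one orbit of $G={\rm Aut}\,X$. Finitely many indecomposables yield only finitely many direct sums with given $\dim V$ and $\dim M(X)$. Hence $Y$ meets only finitely many orbits, and one of them, $GV$ with $V\in Y$, meets $Y$ in an open set.

Let $G'\subset G$ be the open neighbourhood of $1$ on which $f_1,\dots,f_r$ are invertible. Then $G'V$ is open in $GV$, so $G'V\cap Y$ is nonempty and open in $Y$. If $f\in G'$ and $W=fV\in Y$, then projection onto $E_i$ gives $f_iV_i\subset W_i$, hence $f_iV_i=W_i$. Therefore the morphism
$$
(f_1,\dots,f_r)\mapsto f_1V_1\oplus\dots\oplus f_rV_r ,
$$
defined on the open set of invertible tuples in $D$, has dense image in $Y$. It is unchanged when a tuple is multiplied by a nonzero scalar, so $\dim Y\le\dim D-1$. \eop

In all applications, $E_1,\dots,E_r$ are spanned by basis vectors and $E_0$ is spanned by the remaining ones.

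\medskip
{\bf Lemma 2.} {\it For $a\in\JA$, there are a basis $a_1,\dots,a_d$ of $M(a)$, $d=d(a)\le3$, and a morphism $N_a\in\R(a,a)$ with $N_aa_i=a_{i+1}$, where $a_{d+1}=0$. The nonzero $\A(a,a)$-submodules of $M(a)$ are the spaces $ka_i+\dots+ka_d$.}

{\bf Proof.} Choose a basis adapted to the filtration of $M(a)$ by the spaces $\R(a,a)^iM(a)$. An endomorphism of $a$ acts on all the layers by one scalar. If two basis vectors belong to the same layer, take $X=a$ and let them span $E_1$; then (\ref{count}) reads $1>1$. So the layers are one-dimensional. If there are at least four, take $X=a^2$ and let $E_i$, $1\le i\le4$, be spanned by the two copies of the $i$th basis vector. The four blocks $f_i$ coincide, and (\ref{count}) reads $4>4$. So $d\le3$.

Each matrix entry just below the diagonal is a nonzero linear form on $\R(a,a)$. Since $k$ is infinite, all these entries are nonzero for some $N_a\in\R(a,a)$. Let $a_1$ be the first basis vector and put $a_i=N_a^{i-1}a_1$. The only $N_a$-invariant subspaces are the terms of the filtration. \eop

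Fix these bases. For $x\in P_a$ and $y\in P_b$, put $x\le y$ if $y\in\A(a,b)x$. This relation is reflexive and transitive, and it orders each $P_a$ by the indices. It is antisymmetric because a composite $a\to b\to a$ with $b\ne a$ is nilpotent. By Lemma 2, the submodule $\A(a,b)x$ of $M(b)$ is spanned by basis vectors. Hence
\begin{equation}\label{order}
x<y\quad\Longleftrightarrow\quad f_{yx}\ne0\ \mbox{ for some }f\in\R(a,b).
\end{equation}
We write $x\parallel y$ if $x$ and $y$ are incomparable. A {\it pair} is a two-element subset of some $P_a$, and a {\it triple} is a set $P_a$ with three elements.

\medskip
{\bf Lemma 3.} {\it a) There is no sequence of pairs $\{x_1,x_1'\},\dots,\{x_n,x_n'\}$, $n\ge2$, with $x_i'\parallel x_{i+1}$ for all $i$ modulo $n$.

b) Any two elements that lie in triples are comparable.

c) In a triple, at most one element is incomparable with an element of some pair.

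d) If there are three steps from $a$ to $b$, then the coefficients at these steps span a space of linear forms on $\R(a,b)$ of dimension at least $2$.}

{\bf Proof.} Let $X=a^p\oplus b^q\oplus\cdots$, where $a,b,\ldots\in\JA$ {\it need not be distinct}. For the summand $a^p$ and $x\in P_a$, let $E_x\subset M(a^p)$ be spanned by the $p$ copies of $x$. Define such subspaces separately in each listed summand.

The diagonal block of $f\in\A(X,X)$ on $E_x$ is the component $a^p\to a^p$ of $f$ reduced modulo $\R(a,a)$. This $p\times p$ matrix does not depend on $x$. If $x\parallel y$, the blocks between $E_x$ and $E_y$ vanish by (\ref{order}). So if each of $E_1,\dots,E_r$ has the form $E_x$, or the form $E_x\oplus E_y$ with $x\parallel y$, then $\dim D\le p^2+q^2+\cdots$. A counterexample to a), b) or c) now contradicts (\ref{count}) as follows.

a) Let $X$ have one indecomposable summand for each of the $n$ pairs, and use the $n$ planes $E_{x_i'}\oplus E_{x_{i+1}}$. We get $n>n$.

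b) Let $x\parallel y$ lie in triples $P_a$ and $P_b$. Take $X=a^2\oplus b^2$, and use $E_x\oplus E_y$ and the four remaining spaces $E_z$. We get $4+4>4+1+1+1+1$.

c) Let $P_a=\{x,x',x''\}$, and let $\{y,y'\}\subset P_b$ and $\{z,z'\}\subset P_c$ be pairs with $x\parallel y$ and $x'\parallel z$; here $b=c$ is allowed. Take $X=a^4\oplus b^2\oplus c^2$, and use
$$
E_x\oplus E_y,\qquad E_{x'}\oplus E_z,\qquad E_{x''},\qquad E_{y'},\qquad E_{z'}.
$$
We get $16+4+4>9+9+4+1+1$, that is, $24>24$.

For d), the steps must be the $(a_i,b_i)$, so $a\ne b$. Take $X=a\oplus b$ and $E_i=ka_i+kb_i$, $i=1,2,3$. The three blocks are triangular and have a common diagonal. If $\rho$ is the dimension in question, then (\ref{count}) gives $2+\rho>3$. \eop

{\bf Lemma 4.} {\it If $x\in P_a$, $y\in P_b$, $x<y$, and $(x,y)$ is not a step, then $e_{yx}\in\R(a,b)$.}

{\bf Proof.} Let $s$ and $t$ act on linear maps $M(a)\to M(b)$ by $sf=fN_a$ and $tf=N_bf$. The assignment
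$$
e_{b_ia_j}\mapsto s^{3-j}\,t^{\,i+2-d(b)}
$$
identifies the space of these maps with an ideal of $k[s,t]/(s^3,t^3)$. Both $I=\R(a,b)$ and $J=J(a,b)$ are ideals, $I\subset J$ by (\ref{order}), and the steps are the minimal monomial generators of $J$. We must prove that $\m J\subset I$, where $\m=(s,t)$. Put $K=I+\m^2J$. By Nakayama's lemma, it suffices to show that $su,tu\in K$ for every step $u$.

By (\ref{order}), some $f\in I$ has nonzero coefficients at all the steps. Since $sf,tf\in K$, we obtain:

\smallskip
$(*)$ If $su\in K$ for all steps $u$ but one, then $sJ\subset K$. The same holds for $t$.
\smallskip

\noindent
This settles the case of at most one step.

Suppose that there are three steps, necessarily $t^2$, $st$, $s^2$. By Lemma 3d), some $g\in I$ has coefficient $0$ at $st$ and a nonzero coefficient at another step, say $t^2$ by symmetry. Then $sg\in K$ gives $st^2\in K$. As $s\cdot s^2=0$, statement $(*)$ gives $s^2t\in K$. These two monomials generate $\m J$.

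Suppose that there are two steps, $u=s^it^j$ and $v=s^{i'}t^{j'}$, with $i<i'$ and $j>j'$. If $i'=2$, then $sv=0$, so $sJ\subset K$. Moreover, either $j=2$ and $tu=0$, or $j=1$ and $tv=s^2t=s^{2-i}u\in sJ$. In both cases $tJ\subset K$ by $(*)$. The case $j=2$ is symmetric.

There remains $u=t$, $v=s$. Then $P_a$ and $P_b$ are distinct triples, and the steps are $(a_3,b_2)$ and $(a_2,b_1)$. Since $a_3\not<b_1$, Lemma 3b) gives $h\in\A(b,a)$ with $hb_1=a_3$. Since $a_3<b_2$, we have $hb_2=hb_3=0$ by (\ref{order}). Thus $fhf\in I$ is the map $x\mapsto f_{b_1x}\,f(a_3)$, $x\in P_a$. Modulo $\m^3=\m^2J$, it is a nonzero multiple of $e_{b_2a_2}=st$. Hence $su=tv=st\in K$, and $(*)$ applies to both $s$ and $t$. \eop

{\bf Proof of Proposition 1.} By (\ref{order}) and Lemma 4, $\R(a,b)$ is the direct sum of $\m J(a,b)$ and a subspace of the span of the steps. No coordinate vanishes identically on this subspace. Its codimension is therefore at most $1$, by Lemma 3d) when there are three steps. If it is a hyperplane, its equation involves at least two coordinates, again because no coordinate vanishes on it. \eop

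We call the steps that occur in an equation (\ref{hyp}) {\it arrows} and write them as $x\to y$. For $x<y$, the map $e_{yx}$ is a morphism exactly when $(x,y)$ is not an arrow; it is then called {\it prime}. For two arrows $x\to y$ and $x'\to y'$ from $a$ to $b$ with $x<x'$, there is a unique $\lambda\ne0$ such that
$$
e_{yx}+\lambda e_{y'x'}\in\R(a,b).
$$
This is a {\it double morphism} with {\it parameter} $\lambda$, {\it source} $\{x,x'\}$ and {\it target} $\{y,y'\}$. It {\it contains} the two arrows, of which $x\to y$ is the {\it lower} one. Every arrow is contained in a double morphism. Each $\R(a,b)$ has $0$, $1$ or $3$ double morphisms, and their sources are distinct.

\medskip
{\bf Corollary.} {\it The prime and double morphisms in $\R(a,b)$, with any one double morphism discarded if there are three, form a basis of $\R(a,b)$. They are thin.}

{\bf Proof.} The first assertion is immediate from Proposition 1. Prime morphisms are thin because they have rank $1$. Suppose that $\R(a,b)$ has a double morphism, and let $g\in\A(a,b)$ have rank at most $1$. Since $d(a)\ge2$, we have $g\in\R(a,b)$. If $g$ had a nonzero coefficient at an arrow, then by (\ref{hyp}) it would have nonzero coefficients at two arrows $x\to y$ and $x'\to y'$, $x<x'$. But $g_{yx'}=0$ because $(x,y)$ is a step, so $g$ would have a nonzero $2\times2$ minor. Thus $g$ vanishes at all arrows, and no double morphism is a sum of such maps. \eop

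\bigskip
{\bf 2. The arrows of short double morphisms.}

In this section, we choose the morphisms to be discarded.

A double morphism in $\R(a,b)$ is {\it strong} if it is the only one there, and {\it weak} if it is one of three. In the latter case $P_a$ and $P_b$ are triples. A double morphism is {\it long} if it is a product of two double morphisms, and {\it short} otherwise.

\medskip
{\bf Proposition 2.} {\it From each $\R(a,b)$ with three double morphisms one can discard a short one, in such a way that the set $\Sigma$ of all remaining short double morphisms has the following properties:

1) distinct members of $\Sigma$ have distinct sources;

2) at most two of the three pairs in a triple are sources of members of $\Sigma$;

3) the source of a weak member of $\Sigma\cap\R(a,b)$ contains $a_1$.}

\medskip
{\bf Lemma 5.} {\it Let $x\to z$ be an arrow and let $x<y<z$. Then $(x,y)$ and $(y,z)$ are arrows. If $g$ and $h$ are any double morphisms containing them, respectively, then both are strong, the target of $g$ is the source of $h$, and $hg$ is a double morphism that contains $x\to z$ and has the same source as $g$.}

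{\bf Proof.} Let $g$ be $e_{yx}$ if this is a morphism, and any double morphism containing $x\to y$ otherwise. Choose $h$ for $(y,z)$ in the same way. Then $hgx$ is a nonzero multiple of $z$. Since $e_{zx}$ is not a morphism, $hg$ is nonzero on a second basis vector. This forces $g$ and $h$ to be double, with the target of $g$ equal to the source of $h$. So $hg$ has just two nonzero coefficients, at $(x,z)$ and at some $(x',z')$, and the lower one is $1$. The map $e_{z'x'}$ is not a morphism, since otherwise $e_{zx}$ would be one. Hence $hg$ is double.

If $g$ were weak, there would be two choices for $g$ with different targets, both equal to the source of $h$. So $g$ is strong, and likewise $h$. \eop

If a double morphism is a product $hg$ of double morphisms, then the target of $g$ is the source of $h$, because $hg$ has rank $2$. The lower arrows compose, as do the upper ones, and the parameters multiply. By Lemma 5, $g$ and $h$ are strong. Induction on the number of elements between the ends of the lower arrow gives:

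\smallskip
$(**)$ Every long double morphism is a product of short strong ones. In particular, the source of a long or strong double morphism is also the source of a short strong one.

\medskip
{\bf Lemma 6.} {\it a) Distinct short double morphisms have distinct sources.

b) The three pairs in a triple are not all sources of strong double morphisms.}

{\bf Proof.} Let double morphisms $f$ and $g$ contain arrows $x\to y$ and $x\to z$, respectively, with $y\le z$. There is a double morphism $f'$ that contains $x\to z$ and has the same source as $f$: take $f'=f$ if $y=z$, and the long morphism given by Lemma 5 if $y<z$. Now $f'$ and $g$ lie in the same space $\R(a,c)$. If $f$ and $g$ have the same source, then $g=f'$, so $g$ equals $f$ or is long. If their sources differ, then $g\ne f'$, so $g$ is weak.

Consider a counterexample to a) or to b). By the preceding paragraph, whenever two of its morphisms have arrows starting at the same element, the ends of these arrows are incomparable. The targets therefore form a sequence forbidden by Lemma 3a), with $n=2$ in a) and $n=3$ in b). \eop

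{\bf Proof of Proposition 2.} Let $\R(a,b)$ have three double morphisms. Their sources are the three pairs in $P_a$, so by $(**)$ and Lemma 6b) they are not all long. {\it Discard the one with source $\{a_2,a_3\}$ if it is short, and any short one otherwise.} This gives 3), and Lemma 6a) gives 1).

Suppose that all three pairs in $P_a$ are sources of members of $\Sigma$. By Lemma 6b), one of these members is weak. The short morphism discarded from its space then has the same source as a member of $\Sigma$, contrary to Lemma 6a). This proves 2). \eop

\bigskip
{\bf 3. Rescaling to a multiplicative basis.}

We now multiply the vectors of $P$ by nonzero scalars. Each prime or double morphism is then replaced by a scalar multiple, which we identify with it. The parameters change, but the order, the arrows and the notions of Section 2 do not. Fix $\Sigma$ as in Proposition 2, and note that it contains all short strong double morphisms.

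\medskip
{\bf Proposition 3.} {\it For every $\Sigma'\subset\Sigma$, the vectors of $P$ can be rescaled so that all members of $\Sigma'$ have parameter $1$.}
\medskip

For $v\in P$, put $L_v=\{u\in P:u\le v\}$. An arrow {\it leaves} $L_v$ if it starts in $L_v$ and ends outside it.

\medskip
{\bf Lemma 7.} {\it For every nonempty $\Sigma'\subset\Sigma$, there are $v\in P$ and $f\in\Sigma'$ such that exactly one arrow of $f$, and no arrow of any other member of $\Sigma'$, leaves $L_v$.}

{\bf Proof.} Let $x$ be a minimal element of the union of the sources of the members of $\Sigma'$. If $x$ lies in the source of only one member $f$, take $v=x$.

Otherwise, by property 1), $x$ lies in two different sources. Their union is a triple $P_a$, so $x=a_1$ by minimality, and the two sources are $\{a_1,a_2\}$ and $\{a_1,a_3\}$. By property 2), $\{a_2,a_3\}$ is not the source of a member of $\Sigma$. By $(**)$, it is not the source of any strong double morphism either.

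By Lemma 3c), we can choose $v\in\{a_2,a_3\}$ comparable with all elements of all pairs. Let $f\in\Sigma'$ have source $\{a_1,v\}$. It is the only member of $\Sigma'$ with an arrow starting at $v$, and this arrow leaves $L_v$. It remains to exclude that an arrow $u\to w$ of some $f'\in\Sigma'$ leaves $L_v$ with $u<v$.

For such an arrow, the choice of $v$ gives $u<v<w$. By Lemma 5, $u\to w$ is contained in a long double morphism $hg$, where $h$ is strong and $v$ lies in the source of $h$. This source is not $\{a_2,a_3\}$, so it is $\{a_1,v\}$, and it is also the target of $g$. Let $u\in P_b$. The lower arrow of $g$ goes from $P_b$ to $a_1$, whence $b_1<a_1$.

On the other hand, the short morphism $f'$ and the long morphism $hg$ both contain $u\to w$, so $f'$ is weak. By property 3), its source contains $b_1$. This contradicts the minimality of $a_1$. \eop

{\bf Proof of Proposition 3.} Use induction on $|\Sigma'|$, the empty case being trivial. Choose $v$ and $f$ by Lemma 7, and rescale so that all members of $\Sigma'\setminus\{f\}$ have parameter $1$. Now multiply all vectors in $L_v$ by one scalar $\tau\ne0$. No arrow enters the lower set $L_v$ from outside, so the coefficient at an arrow changes only if the arrow leaves $L_v$, and then it is multiplied by $\tau$. The parameter of a double morphism is the ratio of its two coefficients. Hence the parameter of $f$ is multiplied by $\tau$ or $\tau^{-1}$, and those of the other members of $\Sigma'$ are unchanged. A suitable $\tau$ makes the parameter of $f$ equal to $1$. \eop

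{\bf Proof of the Theorem.} Apply Proposition 3 to $\Sigma'=\Sigma$. By $(**)$, every long double morphism is a product of members of $\Sigma$, so it also has parameter $1$. Take the vectors of $P$, all prime morphisms, and all double morphisms that were not discarded. By the Corollary, they form a basis of $(M,\A)$ whose morphisms are thin. Each of these morphisms has the form $e_{yx}$, or the form $e_{yx}+e_{y'x'}$ with $x\ne x'$ and $y\ne y'$. The basis is therefore multiplicative and has rank at most $2$. \eop

\end{document}
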